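\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\K}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Plane arcs, pencils, and Cayley--Bacharach relations]
{Plane arcs, pencils of lines, and Cayley--Bacharach relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. We show that the projective plane over $\F_p$ contains $2p+1$ points with no four on a line if and only if $p\le 7$, and that a set with no four collinear points always has fewer than $2p+4-\sqrt p/2$ elements. A similar bound holds for sets with at most $r$ points on a line, and it limits the length of linear codes of small Singleton defect. The proofs use an explicit relation among the pencils of lines through the points of the set, which forces a large set to lie on a curve of small degree.
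\end{abstract}

\maketitle

\section{Introduction}

Let $\PG(2,q)$ be the projective plane over the field with $q$ elements. An {\it $(n,r)$-arc} is a set $\K$ of $n$ points of this plane with at most $r$ of them on any line. The largest possible $n$ is denoted by $m_r(2,q)$. Counting along the lines through a point of $\K$ gives Barlotti's bound \cite{Bar}
\begin{equation}
\label{barlotti}
m_r(2,q)\le (r-1)q+r.
\end{equation}
For $q$ odd and $1<r<q$ the inequality is strict, by a theorem of Ball, Blokhuis and Mazzocca \cite{BBM}. Thas \cite{Th} proved that
\begin{equation}
\label{thas}
m_3(2,q)\le 2q+1 \quad\text{for } q>3,
\end{equation}
and Ball \cite{Ba} proved that $m_r(2,p)\le (r-1)p+1$ when $p$ is a prime and $r\le (p+1)/2$. We refer to \cite{BH} for a survey and for tables. To our knowledge, for fixed $r\ge3$ and large primes $p$, the published upper bounds differ from \eqref{barlotti} only by a constant.

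Our first result determines the primes for which \eqref{thas} is sharp.

\begin{thm}
\label{thmA}
Let $p$ be a prime. The plane $\PG(2,p)$ contains a $(2p+1,3)$-arc if and only if $p\le 7$.
\end{thm}

The values $m_3(2,p)=7,9,11,15,21$ for $p=2,3,5,7,11$ are known, see \cite{BH}, \cite{MMP}. Our proof covers all $p\ge13$ and needs no computer search. The second result is an explicit improvement of \eqref{thas} which grows with $p$.

\begin{thm}
\label{thmB}
For every prime $p$ one has
$$m_3(2,p)<2p+4-\frac{\sqrt p}{2}.$$
\end{thm}

The same method applies to arcs of higher degree.

\begin{thm}
\label{thmC}
If $r\ge4$ and $p\ge 8r^3$ is a prime, then
$$m_r(2,p)<(r-1)p+4-\sqrt{\frac{p}{2r-2}}.$$
\end{thm}

The Singleton defect of a linear $[N,k,d]$ code is $N-k+1-d$, and the codes of defect one are called almost MDS, see \cite{dB}.

\begin{cor}
\label{corD}
Consider a linear code over $\F_p$ of length $N$, dimension $k\ge3$ and Singleton defect at most $s$, where $s\ge1$. If $s=1$ or $p\ge 8(s+2)^3$, then
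$$N<(s+1)p+k+1-\sqrt{\frac{p}{2s+2}}.$$
\end{cor}

\begin{rk}
(i) A question usually attributed to Blokhuis asks whether $m_3(2,q)\le(2-c)q$ for some $c>0$ and infinitely many $q$. Theorem \ref{thmB} falls short of such a bound. We also prove nothing about planes of non-prime order, since Proposition \ref{propREL} needs the order to be a prime.

(ii) Our starting point, Lemma \ref{lemTAN}, is a version for arcs of degree $r$ of Segre's lemma of tangents, see \cite{Se}, \cite{BL}. For $r=2$ that lemma leads to an algebraic envelope of the tangents. In place of an envelope, we use a linear relation among the derivatives of an arbitrary form at the points of $\K$. The principle that a relation of this Cayley--Bacharach type produces a curve of small degree is classical, see \cite{GH}, \cite{EP}. We prove the forms of it that we need.
\end{rk}

The relation is constructed in the second section. In the third section we apply it to the curve of least degree through $\K$, and in the fourth we study arcs lying on conics and on quartics. The results stated above are proved in the last section.

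\section{Pencils of lines and a differential relation}

Let $\F$ be an algebraic closure of $\F_p$. Forms and curves are taken over $\F$, and {\it rational} means defined over $\F_p$. In this section and the next, $\K$ is an $(n,r)$-arc in $\PG(2,p)$ with $r\ge3$. We set
\begin{equation}
\label{taut}
\tau=(r-1)p+2-n,\qquad t=\tau+r-2,
\end{equation}
and we assume that $\tau\ge1$ and $t<p$.

\subsection{The forms $T_P$}
Fix a representative in $\F_p^3$ for each $P\in\K$, and denote it again by $P$. Lines are represented by vectors $\xi=(\xi_0,\xi_1,\xi_2)$, so that the pencil of lines through $P$ corresponds to the plane
$$H_P=\{\xi\in\F^3 \ : \ \xi\cdot P=0\}.$$
The Frobenius derivation $\sum\xi_i^p\,\partial/\partial\xi_i$ is tangent to all these planes. That is, if $\xi\in H_P$, then $\xi^{[p]}=(\xi_0^p,\xi_1^p,\xi_2^p)\in H_P$. Hence
$$\xi\times\xi^{[p]}=R_P(\xi)\,P$$
for a binary form $R_P$ of degree $p+1$ on $H_P$. If $\ell,\mu\in\F_p^3$ satisfy $\ell\times\mu=P$, then
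\begin{equation}
\label{R}
R_P(a\ell+b\mu)=ab^p-a^pb.
\end{equation}
So $R_P$ has a simple zero at each of the $p+1$ rational lines through $P$.

Let $f_P$ be the restriction to $H_P$ of $\prod_{Q\in\K,\,Q\ne P}(\xi\cdot Q)$. Its zeros are rational lines, and it vanishes at such a line $\ell$ to order $|\ell\cap\K|-1\le r-1$. It follows that
$$T_P=R_P^{\,r-1}/f_P$$
is a nonzero binary form of degree $(r-1)(p+1)-(n-1)=t$. It vanishes at a rational line $\ell$ through $P$ to order $r-|\ell\cap\K|$, and it has no other zeros. In particular, all its zeros have order at most $r-1$.

\begin{lem}
\label{lemTAN}
For every $\ell\in\F_p^3$ and every ternary form $s$ of degree $r-2$ one has
$$\sum_{P\in\K,\ \ell\cdot P=0}s(P)\,T_P(\ell)=0.$$
\end{lem}

\proof All the terms vanish unless $\ell$ is a line containing exactly $r$ points of $\K$, so assume that it is. For vectors $P,Q$ orthogonal to $\ell$, define the alternating form $[P,Q]$ by $P\times Q=[P,Q]\,\ell$. Let $c\ne0$ be the product of the numbers $\ell\cdot Q$ over the points $Q\in\K$ not on $\ell$.

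Given $P\in\ell\cap\K$, choose $\mu\in\F_p^3$ with $\ell\times\mu=P$. For $Q$ on $\ell$ we have $P\times Q=-(\mu\cdot Q)\ell$, and therefore
$$f_P(\ell+\epsilon\mu)=(-\epsilon)^{r-1}\,(c+O(\epsilon))\prod_{Q\in\ell\cap\K,\ Q\ne P}[P,Q].$$
Since $R_P(\ell+\epsilon\mu)=\epsilon^p-\epsilon$ by \eqref{R}, the sum in the statement is
$$\frac1c\sum_{P\in\ell\cap\K}\frac{s(P)}{\prod_{Q\in\ell\cap\K,\ Q\ne P}[P,Q]}.$$
Rescaling one of the $r$ vectors multiplies all the terms by the same factor. So we may take coordinates over $\F$ in which these vectors are $(1,z_1),\dots,(1,z_r)$. Up to a constant, the sum becomes $\sum_i s(1,z_i)/\prod_{j\ne i}(z_i-z_j)$. By Lagrange interpolation this is the coefficient of $z^{r-1}$ in $s(1,z)$, which is zero.
\endproof

\subsection{The relation}
Extend each $T_P$ in any way to a form of degree $t$ on $\F^3$. For $w\in\F^3$, let $D_w=\sum w_i\,\partial/\partial\xi_i$. For $v\in\F^3$ define
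$$U_P^v=D_{v\times P}^{\,r-2}\,T_P.$$
This is a form of degree $\tau$ in $\xi$. We write $U_P^v(\partial)$ for the operator on $\F[x_0,x_1,x_2]$ obtained by replacing $\xi_i$ with $\partial/\partial x_i$.

\begin{prop}
\label{propREL}
For every $v\in\F^3$ and every form $\psi\in\F[x_0,x_1,x_2]$ of degree $p-1+\tau$ one has
\begin{equation}
\label{rel}
\sum_{P\in\K}\big(U_P^v(\partial)\psi\big)(P)=0.
\end{equation}
\end{prop}

\proof Let $I=(\xi_0^p,\xi_1^p,\xi_2^p)$. We claim that for $0\le j\le r-2$ and every form $s$ of degree $r-2-j$,
\begin{equation}
\label{inI}
\sum_{P\in\K}s(P)\,\big(D_{v\times P}^{\,j}T_P\big)(\xi)\,(\xi\cdot P)^{p-1}\in I.
\end{equation}
Consider first $j=0$. By Lemma \ref{lemTAN}, the polynomial
$$\sum_{P\in\K}s(P)\,T_P(\xi)\big(1-(\xi\cdot P)^{p-1}\big)$$
vanishes on $\F_p^3$. Division by the polynomials $\xi_i^p-\xi_i$ writes it as $\sum a_i(\xi_i^p-\xi_i)$ with $\deg a_i\le t-1$. Taking the homogeneous part of degree $t+p-1$ gives \eqref{inI}.

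Now suppose that the claim holds for some $j<r-2$, and let $s$ have degree $r-3-j$. Apply \eqref{inI} to the form $x\mapsto(v\times x)_i\,s(x)$, differentiate with respect to $\xi_i$, and sum over $i$. The ideal $I$ is stable under differentiation, and $D_{v\times P}(\xi\cdot P)=0$. So we obtain the claim for $j+1$.

For $j=r-2$ we get $\sum_PU_P^v(\xi)(\xi\cdot P)^{p-1}\in I$. Replace $\xi$ by $\partial$ and apply the resulting operator to $\psi$. The result is zero, because $(\partial/\partial x_i)^p=0$. On the other hand, any form $g$ of degree $p-1$ satisfies
$$(P\cdot\partial)^{p-1}g=(p-1)!\,g(P)=-g(P).$$
Taking $g=U_P^v(\partial)\psi$ gives \eqref{rel}.
\endproof

If a form $h$ vanishes at $P$, then $\nabla h(P)\in H_P$ by Euler's formula. So the next statement involves only the restrictions of the forms $U_P^v$ to the planes $H_P$.

\begin{cor}
\label{corREL}
Let $h$ and $G$ be forms vanishing on $\K$, of degrees $m$ and $p-(m-1)(\tau-1)$ respectively. Then for every $v\in\F^3$,
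\begin{equation}
\label{rel2}
\sum_{P\in\K}\big(D_{\nabla G(P)}U_P^v\big)\big(\nabla h(P)\big)=0.
\end{equation}
\end{cor}

\proof Suppose that $h_1,\dots,h_\tau$ vanish at $P$ and have gradients $w_1,\dots,w_\tau$ there. For any form $U$ of degree $\tau$, the Leibniz rule gives
$$\big(U(\partial)(h_1\cdots h_\tau)\big)(P)=D_{w_1}\cdots D_{w_\tau}U.$$
Apply \eqref{rel} to $\psi=h^{\tau-1}G$, which has degree $p-1+\tau$, and divide by $(\tau-1)!$.
\endproof

The following lemma shows that the relation is not trivial at any point.

\begin{lem}
\label{lemNV}
For every $P\in\K$ and every nonzero $w\in H_P$, there is $v\in\F^3$ such that the restriction of $U_P^v$ to $H_P$ vanishes at $w$ to order at most one.
\end{lem}

\proof The vector $v\times P$ runs over all of $H_P$. Since $r-2<p$, the powers $D_{v\times P}^{\,r-2}$ span the homogeneous constant coefficient operators of order $r-2$ on $H_P$. It is therefore enough to find one such operator $L$ for which $LT_P$ vanishes at $w$ to order at most one.

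Choose coordinates $(y,z)$ on $H_P$ with $w=(1,0)$, and write $T_P=\sum_{i\ge a}c_iy^{t-i}z^i$ with $c_a\ne0$. We know that $a\le r-1$, and that $t<p$. If $a\le r-2$, then $\partial_y^{\,r-2-a}\partial_z^{\,a}T_P$ does not vanish at $w$. If $a=r-1$, then $\partial_z^{\,r-2}T_P$ has a simple zero at $w$.
\endproof

\section{The curve of least degree through an arc}

We recall a standard consequence of duality on a plane curve.

\begin{lem}
\label{lemIND}
Let $C$ be a reduced irreducible plane curve of degree $e$, and let $Y\subset C$ be a finite subscheme. If the forms of degree $j$ do not map onto $H^0(\OO_Y(j))$, then $\length Y\ge e(j-e+3)$.
\end{lem}

\proof Let $\mathcal I\subset\OO_C$ be the ideal sheaf of $Y$. The forms of degree $j$ map onto $H^0(\OO_C(j))$, so $H^1(\mathcal I(j))\ne0$. This space is dual to $\Hom(\mathcal I(j),\OO_C(e-3))$. A nonzero map between these torsion free sheaves of rank one is injective and has a cokernel of finite length. Comparing Euler characteristics gives $ej-\length Y\le e(e-3)$.
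\endproof

\begin{prop}
\label{propCURVE}
Let $\Gamma:h=0$ be a curve of least degree $m$ containing $\K$, and assume that
$$b:=p+2-(m-1)(\tau+1)\ge2.$$
Then every irreducible component of $\Gamma$ of degree $e$ contains at least $eb/2$ points of $\K$ which lie on no other component. In particular, $mb\le 2n$.
\end{prop}

\proof The curve $\Gamma$ is reduced, by minimality. Write $h=h_1h_2$, where $C:h_1=0$ is the given component, and let $\K_1$ be the set of points of $\K$ at which $h_2\ne0$. Some point $P\in\K_1$ is smooth on $C$. Indeed, the irreducible form $h_1$ has a nonzero partial derivative, and otherwise the product of this derivative with $h_2$ would be a form of degree $m-1$ vanishing on $\K$. Choose $v$ as in Lemma \ref{lemNV}, for this point $P$ and for $w=\nabla h(P)$, and write $U_Q=U_Q^v$.

Let $g$ be a form of degree $b-4+2e$ vanishing on $\K_1$. Then $G=h_2^2g$ has degree $p-(m-1)(\tau-1)$, it vanishes on $\K$, and its gradient vanishes on $\K\setminus\K_1$. So \eqref{rel2} reads
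\begin{equation}
\label{rel3}
\sum_{Q\in\K_1}h_2(Q)^2\,\big(D_{\nabla g(Q)}U_Q\big)\big(\nabla h(Q)\big)=0.
\end{equation}
If $\nabla g(Q)=c\,\nabla h(Q)$, then by Euler's formula the term of $Q$ is
\begin{equation}
\label{term}
c\,\tau\,h_2(Q)^2\,U_Q(\nabla h(Q)).
\end{equation}
We distinguish two cases.

\medskip

\noindent{\it Case 1: $U_Q(\nabla h(Q))\ne0$ for some $Q\in\K_1$.} Suppose that a form $g'$ of degree $b-4+e$ vanishes on $\K_1\setminus\{Q\}$ but not at $Q$. For $g=h_1g'$, the term of $Q$ in \eqref{rel3} is nonzero by \eqref{term}, and all the other terms are zero. Hence there is no such $g'$, and Lemma \ref{lemIND} gives
$$|\K_1|\ge e(b-1)\ge eb/2.$$

\noindent{\it Case 2: $U_Q(\nabla h(Q))=0$ for all $Q\in\K_1$.} By the choice of $v$, the restriction of $U_P$ to $H_P$ then has a simple zero at $\nabla h(P)$. Let $Y\subset C$ be defined by the squares of the maximal ideals of the points of $\K_1$. It has length $2$ at a smooth point of $C$ and length $3$ at a singular point.

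Suppose that the forms of degree $b-4+2e$ map onto $H^0(\OO_Y(b-4+2e))$. Then we can choose $g$ vanishing on $Y$ away from $P$, and restricting to a local parameter of $C$ at $P$. For $Q\ne P$ the vector $\nabla g(Q)$ is a multiple of $\nabla h(Q)$, so the term of $Q$ vanishes by \eqref{term}. The vectors $\nabla g(P)$ and $\nabla h(P)$ form a basis of $H_P$, so the term of $P$ is nonzero. This contradicts \eqref{rel3}.

Since $C$ has at most $(e-1)(e-2)/2$ singular points, Lemma \ref{lemIND} now gives
$$2|\K_1|+\frac{(e-1)(e-2)}2\ge\length Y\ge e(b-1+e).$$
Hence $2|\K_1|\ge eb$ in this case as well. The last claim follows by summing over the components.
\endproof

When $\tau=1$ there is a more efficient argument. In this case $U_P^v(\xi)=\xi\cdot u_P$ for a vector $u_P\in\F^3$ depending on $v$. By Lemma \ref{lemNV}, for $v$ in a dense open subset of $\F^3$ no $u_P$ is a multiple of $P$. For such a $v$, let $Y_v$ be the scheme of length $2n$ formed by the points $P\in\K$ with the tangent directions $u_P$. Thus a form $g$ vanishes on $Y_v$ exactly when
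$$g(P)=0\quad\text{and}\quad U_P^v(\nabla g(P))=0\qquad\text{for all }P\in\K.$$

\begin{prop}
\label{propONE}
Assume that $\tau=1$. The least degree $m$ of a nonzero form vanishing on $Y_v$ satisfies $m(p+3-m)\le2n$.
\end{prop}

\proof Dehomogenize with respect to a linear form having no zero on $\K$, and let $A$ be the coordinate ring of $Y_v$. The sum $\sum_Pu_P\cdot\nabla\psi(P)$ defines a linear form $\lambda$ on $A\simeq H^0(\OO_{Y_v}(p))$. By \eqref{rel}, it kills the images of all forms of degree $p$. It is nonzero on the socle of each local factor of $A$, so it kills no nonzero ideal.

Let $h=h_1\cdots h_s$ be a form of degree $m$ vanishing on $Y_v$. Here the $h_i$ are irreducible of degree $e_i$, and repetitions are allowed. By minimality the ideal $(h/h_i)A$ is nonzero. As a module it is isomorphic to the coordinate ring of a subscheme $Y_i$ of the curve $h_i=0$. The map $g\mapsto\lambda(gh/h_i)$ is a nonzero linear form on this ring, and it kills the forms of degree $p-m+e_i$. So Lemma \ref{lemIND} gives
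$$\dim\,(h/h_i)A\ge e_i(p+3-m).$$
Multiplication by $h_{i+1}\cdots h_s$ maps $h_1\cdots h_{i-1}A/h_1\cdots h_iA$ onto $(h/h_i)A$. Summing over $i$ gives $2n=\dim A\ge m(p+3-m)$.
\endproof

\section{Arcs on conics and on quartics}

We use the Weil bound in the form given in \cite{AP}: an absolutely irreducible plane curve $C$ of degree $e$ defined over $\F_p$, smooth or not, satisfies
\begin{equation}
\label{weil}
|C(\F_p)|\le p+1+(e-1)(e-2)\sqrt p.
\end{equation}
An irreducible curve of degree $e$ which is not defined over $\F_p$ has at most $e^2$ rational points, since they also lie on its Frobenius conjugate.

\begin{lem}
\label{lemCON}
Let $p$ be odd and $k=r-1\ge2$. Let $\K$ be an $(n,r)$-arc contained in the union of $k$ distinct smooth conics $C_1,\dots,C_k$ defined over $\F_p$. If $n>2k(k-1)(2k-3)$, then the number $t$ in \eqref{taut} satisfies
$$2t\ge p-1-2(k-2)\sqrt p.$$
\end{lem}

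\proof Two of the conics have at most four common points and at most four common tangents. Since
$$4\binom k2+8k\binom{k-1}2=2k(k-1)(2k-3)<n,$$
there is a point $P\in\K$ lying on just one conic, say $C_1$, and on no common tangent of two of the others.

For a rational line $\ell$ through $P$, set
$$a(\ell)=|\ell\cap\K|-1,\qquad N(\ell)=\sum_{j=1}^k\big|(\ell\setminus\{P\})\cap C_j(\F_p)\big|.$$
Then $a(\ell)\le k$ and $a(\ell)\le N(\ell)$. Summing over the $p+1$ lines, we have $\sum a(\ell)=k(p+1)-t$ and $\sum N(\ell)=k(p+1)-1$. Hence
$$\sum_\ell|N(\ell)-k|\le\sum_\ell\big(N(\ell)-a(\ell)\big)+\sum_\ell\big(k-a(\ell)\big)=2t-1.$$

Let $\chi$ be the quadratic character of $\F_p$. For $j\ge2$, the line $\ell$ contains $1+\chi(q_j(\ell))$ rational points of $C_j$, where the discriminant $q_j$ is a binary quadratic form on the pencil. Its zeros are the two distinct tangents from $P$ to $C_j$. So $N(\ell)-k=\sum_{j\ge2}\chi(q_j(\ell))$, except for the tangent to $C_1$ at $P$, where the left side is smaller by one. It follows that
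$$2t\ge\sum_\ell\Big|\sum_{j\ge2}\chi(q_j(\ell))\Big|\ge\sum_{j\ge2}\sum_\ell\chi\big(q_2(\ell)q_j(\ell)\big).$$
The inner sum on the right is at least $p-1$ for $j=2$. For $j>2$ the quartic $q_2q_j$ has four distinct zeros, by the choice of $P$. Hasse's bound for the genus one curve $y^2=q_2q_j$ shows that the inner sum is then at least $-2\sqrt p$.
\endproof

\begin{lem}
\label{lemQUA}
Let $p\ge13$, and let $\K$ be an $(n,3)$-arc with $n>p+4+2\sqrt p$ and $2t<p-1$. Then any curve of degree at most four containing $\K$ is an irreducible quartic defined over $\F_p$.
\end{lem}

\proof A line contains at most $3$ points of $\K$, an irreducible conic at most $p+1$, and an irreducible cubic at most $p+1+2\sqrt p$. So a curve of degree at most three, or a quartic with a linear component, contains at most $p+4+2\sqrt p$ points of $\K$. The same is true of a double conic. If the curve consists of two distinct smooth conics, both are defined over $\F_p$ because $n>p+5$, and this contradicts Lemma \ref{lemCON}. Hence the curve is an irreducible quartic. It is defined over $\F_p$ because $n>16$.
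\endproof

\section{The bounds for arcs and codes}

\subsection{Proof of Theorem \ref{thmA}}
In view of the values recalled in the Introduction, we have to exclude a $(2p+1,3)$-arc $\K$ for $p\ge13$. Here $\tau=1$ and $t=2$.

Take a general $v$, and let $m$ be as in Proposition \ref{propONE}. No nonzero form of degree $m-1$ vanishes on $Y_v$, which has length $4p+2$. So $m(m+1)\le8p+4<p(p-1)$, and hence $m\le p-2$. If $m\ge5$, then
$$m(p+3-m)\ge5(p-2)>4p+2,$$
contrary to Proposition \ref{propONE}. Thus $Y_v$ lies on a curve $\Gamma:h=0$ of degree at most four. By Lemma \ref{lemQUA}, this is an irreducible quartic defined over $\F_p$. By B\'ezout's theorem it is the only quartic through $\K$, so it does not depend on $v$.

Let $P\in\K$ be a smooth point of $\Gamma$. We have $(D_{v\times P}T_P)(\nabla h(P))=0$ for general $v$, and hence for all $v$. So $\nabla h(P)$ is a double zero of the quadratic form $T_P$. This means that the tangent to $\Gamma$ at $P$ contains no other point of $\K$, and that each of the other $p$ rational lines through $P$ contains three points of $\K$.

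Such a point $P$ exists, since $\Gamma$ has at most three singular points. On each of the $p$ lines just mentioned, the fourth point of intersection with $\Gamma$, counted with multiplicity, is rational. If this point is in $\K$, the line meets $\Gamma$ twice there. The point is then singular, by what we have shown about tangents. So each of the $p$ lines contains a point other than $P$ which is singular on $\Gamma$ or belongs to $\Gamma(\F_p)\setminus\K$. By \eqref{weil},
$$p\le3+(p+1+6\sqrt p)-(2p+1).$$
This says that $2p-3\le6\sqrt p$, which is false for $p\ge13$.

\subsection{Proof of Theorem \ref{thmB}}
For $p\le3$ the claim follows from \eqref{barlotti}, and for $5\le p\le31$ from \eqref{thas}. Let $p\ge37$ and $x=\sqrt p>6$, and suppose that $\K$ is an $(n,3)$-arc with $n\ge2p+4-x/2$. After deleting points we may also assume that $n\le2p+1$. Then $1\le\tau\le x/2-2$ and $2t\le x-2$.

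Let $m\ge2$ be the least degree of a curve containing $\K$. We have $m(m+1)\le2n\le4x^2+2$, so $m\le2x$. The number $b$ of Proposition \ref{propCURVE} satisfies
$$b\ge\beta(m):=x^2+2-(m-1)\Big(\frac x2-1\Big)\ge\beta(2x)=\frac{5x}2+1.$$
Hence that proposition applies and gives $m\beta(m)\le4x^2+2$. The function $m\beta(m)$ is concave, and
$$5\beta(5)=4x^2+2+(x-5)^2+3,\qquad 2x\,\beta(2x)=5x^2+2x.$$
Both values exceed $4x^2+2$, so $m\le4$. On the other hand,
$$n-(p+1+6x)\ge(x-6)\Big(x-\frac12\Big)>0.$$
By Lemma \ref{lemQUA} the arc lies on an irreducible quartic defined over $\F_p$, and the last inequality contradicts \eqref{weil}.

\subsection{Proof of Theorem \ref{thmC}}
Put $k=r-1\ge3$ and $M=\sqrt{2kp}$. The assumption $p\ge8r^3$ gives
\begin{equation}
\label{size}
(2k+1)M<p,\qquad \sqrt p\ge5(k+1),\qquad p\ge512.
\end{equation}
Suppose that $\K$ is an $(n,r)$-arc with $n\ge kp+4-p/M$. As before, we may assume that $n\le kp+1$. Then $1\le\tau\le p/M-2$ and $t<\sqrt p+k<p$.

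Let $\Gamma$ be a curve of least degree $m\ge2$ containing $\K$. From $m(m+1)\le2n\le M^2+2$ we get $m\le M$, and so
$$b\ge\beta(m):=p+2-(m-1)\Big(\frac pM-1\Big)\ge\beta(M)=M+\frac pM+1.$$
Proposition \ref{propCURVE} gives $m\beta(m)\le M^2+2$. This inequality fails at $m=M$. It also fails at $m=2k+1$, by \eqref{size} and because $\beta(2k+1)=p+2+2k-M$. By concavity $m\le2k$, and then $b>p-M>6p/7$.

So a component of $\Gamma$ of degree $e\le2k$ contains more than $e(p-M)/2$ points of $\K$. This number exceeds both $r$ and $e^2$. Hence the component is not a line, and it is defined over $\F_p$. We claim that
\begin{equation}
\label{noweil}
\frac{e(p-M)}2>p+1+(e-1)(e-2)\sqrt p\qquad\text{for }3\le e\le2k.
\end{equation}
The difference of the two sides is concave in $e$, so it is enough to check the two ends. For $e=3$ the left side exceeds $9p/7$, and $2p/7>1+2\sqrt p$. For $e=2k$ the left side exceeds $kp-p/2$, and \eqref{size} gives
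$$\Big(k-\frac32\Big)p\ge5\Big(k-\frac32\Big)(k+1)\sqrt p>1+(2k-1)(2k-2)\sqrt p.$$
This proves \eqref{noweil}.

By \eqref{weil}, all the components of $\Gamma$ are therefore smooth conics. There are exactly $k$ of them, since $m\le2k$ and $n>(k-1)(p+1)$. As $n>4k^3$, Lemma \ref{lemCON} applies and gives
$$2t\ge p-1-2(k-2)\sqrt p\ge\frac{3p}5-1.$$
This is impossible, because $2t<2\sqrt p+2k<3\sqrt p$ and $p\ge512$.

\subsection{Proof of Corollary \ref{corD}}
Put $r=s+2$ and $n=N-k+3$. Shortening the code at $k-3$ positions of an information set gives a code of length $n$ and dimension $3$ in which every nonzero word has at most $r$ zero coordinates. So every two-dimensional subspace of $\F_p^3$ contains at most $r$ columns of a generator matrix.

If the columns are pairwise linearly independent, they form an $(n,r)$-arc, and we apply Theorem \ref{thmB} or Theorem \ref{thmC}. Otherwise some one-dimensional subspace contains $a\ge2$ columns. Counting along the two-dimensional subspaces through it gives
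$$n\le a+(p+1)(r-a)\le(r-2)p+r,$$
which is smaller than the bound in those theorems.

\begin{thebibliography}{99}

\bibitem{AP} Y. Aubry, M. Perret, A Weil theorem for singular curves, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, Berlin, 1996, 1--7.

\bibitem{Ba} S. Ball, Multiple blocking sets and arcs in planes, J. London Math. Soc. (2) 54 (1996), 581--593.

\bibitem{BBM} S. Ball, A. Blokhuis, F. Mazzocca, Maximal arcs in Desarguesian planes of odd order do not exist, Combinatorica 17 (1997), 31--41.

\bibitem{BH} S. Ball, J. W. P. Hirschfeld, Bounds on $(n,r)$-arcs and their application to linear codes, Finite Fields Appl. 11 (2005), 326--336.

\bibitem{BL} S. Ball, M. Lavrauw, Arcs in finite projective spaces, EMS Surv. Math. Sci. 6 (2019), 133--172.

\bibitem{Bar} A. Barlotti, Sui $\{k;n\}$-archi di un piano lineare finito, Boll. Un. Mat. Ital. (3) 11 (1956), 553--556.

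\bibitem{dB} M. A. de Boer, Almost MDS codes, Des. Codes Cryptogr. 9 (1996), 143--155.

\bibitem{EP} Ph. Ellia, C. Peskine, Groupes de points de $\mathbf P^2$: caract\`ere et position uniforme, in: Algebraic Geometry (L'Aquila, 1988), Lecture Notes in Math. 1417, Springer, 1990, 111--116.

\bibitem{GH} P. Griffiths, J. Harris, Residues and zero-cycles on algebraic varieties, Ann. of Math. (2) 108 (1978), 461--505.

\bibitem{MMP} S. Marcugini, A. Milani, F. Pambianco, Maximal $(n,3)$-arcs in $\PG(2,11)$, Discrete Math. 208/209 (1999), 421--426.

\bibitem{Se} B. Segre, Ovals in a finite projective plane, Canad. J. Math. 7 (1955), 414--416.

\bibitem{Th} J. A. Thas, Some results concerning $\{(q+1)(n-1);n\}$-arcs and $\{(q+1)(n-1)+1;n\}$-arcs in finite projective planes of order $q$, J. Combin. Theory Ser. A 19 (1975), 228--232.

\end{thebibliography}

\end{document}
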